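\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HFz}{\widehat{HF}_{\mathbb{Z}_{2}}}
\newcommand{\cz}{c_{\mathbb{Z}_{2}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Equivariant Heegaard Floer cohomology by general position]{Naturality of $\mathbb{Z}_{2}$-equivariant Heegaard Floer cohomology and its transverse invariant by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Kang's theorem that the equivariant Heegaard Floer cohomology of the branched double cover of a based knot is natural and functorial, and contains a transverse invariant preserved by symplectically constructible cobordisms. The proof uses neither two-parameter families of diagrams nor movie moves. It rests on the general position of arcs in a 3-manifold and on one product formula for unlinks, and it applies equally to based links.
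\end{abstract}

\maketitle

\section{Introduction}

The contact class of Ozsv\'ath and Szab\'o \cite{OSz-contact} lies in the Heegaard Floer cohomology of a contact 3-manifold. Honda, Kazez and Mati\'c \cite{HKM} found an explicit generator representing it, in a Heegaard diagram built from an open book.

Hendricks, Lipshitz and Sarkar \cite{HLS} used the covering involution of the branched double cover of a based link $(L,p)$ to define an $\F[\theta]$-module $\HFz(\Sigma(L),p)$, up to isomorphism. Kang \cite{Kang} proved that for knots this module is natural and functorial, and that it contains a lift of the contact class of the cover of a transverse knot. For naturality he lists the codimension two singularities of link projections and checks nine types of loops of bridge diagrams, following the method of Juh\'asz, Thurston and Zemke \cite{JTZ}. For functoriality he uses the movie moves of Carter and Saito \cite{CS}. His later paper \cite{Kang2} instead verifies the axioms of \cite{JTZ}.

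In this paper we obtain bridge presentations by pulling a link along a set of disjoint arcs, which we call legs. Finitely many sets of legs can always be avoided by one more. So there are no loops of presentations to classify, provided that adding legs induces canonical isomorphisms which compose correctly. These isomorphisms, and the maps of births, saddles and deaths, are all given by one formula and its adjoint, involving the top class $\Theta$ of an unlink. Their relations follow from the identity $\Theta\cdot\Theta=\Theta$ of Proposition \ref{prop:product}, whose hypothesis is checked by counting components. Legs can also avoid any small ball, and this gives invariance under isotopy. The contact class then requires a single computation of triangles.

The statement we prove is the following. Links and cobordisms are oriented and diffeomorphisms preserve all orientations, as in the proof in \cite[Section 6]{Kang}.

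\begin{thm*}
\begin{enumerate}
\item The module $\HFz(\Sigma(L),p)$ is natural. That is, it is a functor on based links in $S^{3}$ and their diffeomorphisms, and isotopic diffeomorphisms induce the same map.
\item A based cobordism $(S,s)\subset S^{3}\times I$ from $(L_{1},p_{1})$ to $(L_{2},p_{2})$ induces an $\F[\theta]$-linear map
\[
\hat{f}_{(S,s)}\colon\HFz(\Sigma(L_{2}),p_{2})\to\HFz(\Sigma(L_{1}),p_{1}),
\]
which depends only on its isotopy class rel boundary and respects composition.
\item A based transverse link in $(S^{3},\xi_{std})$ has a class $\cz(\xi_{L})\in\HFz(\Sigma(L),p)$, represented for closed braids by the Honda--Kazez--Mati\'c generator. The map induced by any transverse isotopy preserves this class.
\item If $(S,s)$ is symplectically constructible, then $\hat{f}_{(S,s)}(\cz(\xi_{L_{2}}))=\cz(\xi_{L_{1}})$.
\end{enumerate}
\end{thm*}

As in \cite{HLS,Kang}, a saddle induces an equivariant triangle map, and births and deaths induce the maps that remove or add a summand $S^{1}\times S^{2}$. The identifications between diagrams are constructed afresh, and no lemma of \cite{Kang} or \cite{Kang2} is used. From Floer theory we quote the definition in \cite{HLS}, the transversality result of \cite{KS}, and basic non-equivariant facts from \cite{OSz1,OSz2,OSz4,HKM}.

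Several ingredients have precedents. The uniqueness of a top generator is used in \cite{OSz4,JTZ,Kang}, and similar rigidity arguments prove functoriality for Khovanov homology \cite{Kh,BN} and its symplectic version \cite{Wal}. Ordering Lagrangians to simplify transversality is familiar from directed Fukaya categories \cite{Sei}. The reduction of cobordism invariance to commutation and cancellation follows \cite{OSz4,Juh}. The triangle count in Section \ref{sec:contact} is that of \cite{HKM} and Baldwin \cite{Bal}. Related results are the functoriality of transverse invariants in link Floer homology \cite{JMZ} and the naturality of real Heegaard Floer homology \cite{GM}. What is new here, as far as we know, is the use of legs together with Proposition \ref{prop:product} and Lemma \ref{lem:stab}.

\section{Transverse links and closed braids}

We may assume that our transverse links and isotopies lie in $\mathbb{R}^{3}\subset S^{3}$, with contact form $dz+r^{2}d\vartheta$. The \emph{pages} are the half-planes on which $\vartheta$ is constant. A \emph{closed braid} is a link on which $d\vartheta>0$.

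\begin{thm}[Bennequin {\cite[Theorem 8]{Ben}}]\label{thm:Ben}
Every transverse link is transversely isotopic to a closed braid. The isotopy takes place near the radial segments which join the axis to the points of the link where $d\vartheta\le0$.
\end{thm}

\begin{thm}[Orevkov--Shevchishin \cite{OS}]\label{thm:OS}
A transverse isotopy between closed braids can be deformed, rel its ends, to a sequence of braid isotopies, positive Markov moves and their inverses. Each Markov move takes place in a small ball on the axis which meets the link in a trivial arc.
\end{thm}

This is the form in which the theorem is proved in \cite{OS}, where the resulting isotopies are called everywhere monotone.

A \emph{based cobordism} is a cobordism $S$ with an embedded arc $s\subset S$ joining the basepoints. We recall the following notion from \cite[Section 7]{Kang}.

\begin{defn}\label{def:constr}
A based symplectic cobordism is \emph{symplectically constructible} if it is weakly symplectically isotopic to a composition of the following pieces, listed from the concave end to the convex end.
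\begin{itemize}
\item The trace of a transverse isotopy.
\item The birth of a standard transverse unknot in a small ball.
\item The saddle along a Legendrian arc with ends on the link, away from the basepoint. It is given by a model in a standard neighborhood of the arc. When the arc lies in a page and the link is braided, it inserts a positive half twist along the arc.
\end{itemize}
All we need about a weak symplectic isotopy is that it changes $S$ by an isotopy, and changes $s$ by an isotopy and by loops in $\partial S$.
\end{defn}

\section{$\HFz$ of a pair of trivial tangles}

\subsection*{Arc systems}
Let $X=\{w\in\mathbb{C}:|w|\le3\}\times[0,1]$, with top face $D$, and let $z=(0,0)$. Let $Q$ be a set of $2n+1$ interior points of $D$. Each point of $Q$ carries a germ of a complex coordinate, used to smooth the cover and to measure angles. Let $F$ be the double cover of $\partial X$ branched along $Q\cup\{z\}$, with involution $\tau$.

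An \emph{arc system} $A$ consists of $n$ disjoint arcs in $D$ which meet $Q$ exactly in their ends. Push them into $X$, together with a disjoint arc from the remaining point of $Q$ to $z$. The result is a trivial tangle, which $A$ \emph{represents}. Tangles are taken up to isotopy rel boundary, and every trivial tangle with ends $Q\cup\{z\}$ has a representative. The arcs lift to curves $\tilde{A}\subset F$, which span a lattice $\Lambda_{A}\subset H_{1}(F;\Z)$.

Let $\bar{A}\cup B$ be the link obtained by placing the reflection of the tangle $A$ above the tangle $B$. Put $CF(A,B)=\widehat{CF}(F,\tilde{A},\tilde{B},z)$, with coefficients in $\F$, and let $\bar{H}(A,B)$ be its homology. This is the Floer \emph{cochain} complex of $\Sigma(\bar{A}\cup B)$, but we grade it homologically.

A sequence $(A_{0},\dots,A_{m})$ of arc systems is \emph{ordered} if two conditions hold. Away from $Q$, the arcs meet transversely and without triple points. At each point of $Q$, the arcs ending there leave with arguments in $(0,2\pi)$ which strictly increase with the index. Given finitely many ordered sequences, any trivial tangle has a representative that can be put first in all of them, and one that can be put last.

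\begin{lem}\label{lem:trans}
An ordered sequence gives a weakly admissible diagram. Generic $\tau$-invariant almost complex structures make all holomorphic polygons missing $z$ regular, and the same holds in families.
\end{lem}

\begin{proof}
Choose an invariant 1-form $\lambda$ on $F-z$ with $d\lambda>0$. Since $\tau$ reverses each curve, $\lambda$ has integral zero over it. So periodic domains have area zero, which gives admissibility.

A fixed point of $\tau$ on one of the tori in $\mathrm{Sym}^{n}(F)$ consists of $n$ distinct branch points, so it is an isolated fixed point. Hence a nonconstant polygon $u$ does not lie in the fixed set. For strips, regularity then follows from \cite[Proposition 5.13]{KS}. In the other cases the almost complex structure varies freely with the point $\zeta$ of the domain, and the usual perturbation can be made invariantly near a point where $u(\zeta)\ne\tau u(\zeta)$.

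The linearization at a constant polygon is injective, by the energy identity. Its index is a sum of $n$ terms $1-\alpha/\pi$. Here $\alpha$ is the sum of the counterclockwise angles from each curve through the given point to the next, taken cyclically. The ordering gives $\alpha=\pi$. So the index is zero and the polygon is regular.
\end{proof}

Thus the differentials, continuation maps, triangle products and associativity homotopies of \cite{OSz1} can all be chosen to commute with $\tau$. We suppress the complex structures from now on. We take them close to the symmetric product structure, so that holomorphic polygons have nonnegative domains.

\subsection*{The equivariant complex}
For an ordered pair, let $H(A,B)$ be the homology of $CF(A,B)[\theta]$. The differential and, for an ordered triple, the product are
\[
x\theta^{i}\mapsto(\partial x)\theta^{i}+(x+\tau x)\theta^{i+1},\qquad(x\theta^{i})(y\theta^{j})=(x\cdot\tau^{i}y)\,\theta^{i+j}.
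\]
The product is associative on homology. By \cite[Sections 3 and 6]{HLS} and Lemma \ref{lem:trans}, $H(A,B)$ is the module $\HFz(\Sigma(\bar{A}\cup B),z)$.

We let $\theta$ act by $x\theta^{i}\mapsto(\tau x)\theta^{i+1}$, so that right multiplications are linear on chains. The commutator of the differential with $\partial/\partial\theta$ is $1+\tau$, so $\tau$ is the identity on $H(A,B)$. It follows that the product is bilinear on homology. It also follows that a diffeomorphism of $D$ respecting the marked points and their coordinates induces a map which does not depend on its lift to $F$.

\begin{lem}\label{lem:alg}
\begin{enumerate}
\item[(a)] $H(A,B)$ is the sum of a graded module, with $\deg\theta=-1$, for each $\tau$-invariant $\mathrm{Spin}^{c}$ structure, and a copy of $\bar{H}(A,B;\mathfrak{s})$ killed by $\theta$ for each pair $\mathfrak{s}\ne\tau\mathfrak{s}$. In particular $\bigcap_{k}\theta^{k}H(A,B)=0$.
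\item[(b)] A linear chain map between two such complexes which is a quasi-isomorphism mod $\theta$ is injective on homology. It is an isomorphism if it also matches the summands in (a) and is homogeneous on the graded ones.
\item[(c)] Suppose that one of $\Lambda_{A},\Lambda_{B},\Lambda_{C}$ is the sum of its intersections with the other two. Then the product for $(A,B,C)$ is homogeneous on each triple of torsion $\mathrm{Spin}^{c}$ structures.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The involution negates periodic domains and preserves the Maslov index. So an invariant $\mathrm{Spin}^{c}$ structure is torsion, and its summand is $\Z$-graded. The summand of a pair is the tensor product of $CF(A,B;\mathfrak{s})$ with the complex $\F[\theta]\xrightarrow{\theta}\F[\theta]$.

(b) Since $\theta$ is invertible on the homology of the cone, the kernel is infinitely divisible by $\theta$, and so is zero. For a graded summand the homology of the cone is bounded above, so it vanishes. Corresponding summands of the other kind have the same finite dimension.

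(c) By hypothesis, every triply periodic domain is a sum of doubly periodic ones. So two triangles whose corners lie in the same $\mathrm{Spin}^{c}$ structures differ by splicing in three bigons. Now use the additivity of the Maslov index.
\end{proof}

\subsection*{Unlinks}
Call $(A,B)$ an \emph{unlink} if $\bar{A}\cup B$ is one. If it has $k+1$ components, put $d(A,B)=n-k$. The cover is then $Y=\#^{k}(S^{1}\times S^{2})$. The lattice $\Lambda_{A}\cap\Lambda_{B}$ has rank $k$, and $H_{1}(Y;\F)=(\Lambda_{A}\cap\Lambda_{B})^{*}$, where $*$ means $\mathrm{Hom}(-,\F)$.

We use three standard non-equivariant facts; see \cite[Sections 8, 9, 11]{OSz1} and \cite[Sections 2, 5]{OSz4}. They apply to ordered sequences because regular polygons persist when the triple points are perturbed away.
\begin{itemize}
\item[(F1)] For an unlink, $\bar{H}(A,B)$ lies in the torsion $\mathrm{Spin}^{c}$ structure. It is free of rank one over $\bigwedge H_{1}(Y;\F)$, generated by its top class $\bar{\Theta}_{AB}$.
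\item[(F2)] Multiplication by top classes identifies the groups $\bar{H}$ for different representatives of the same tangles, and makes trivial tangles into a category with identities $\bar{\Theta}_{BB}$. The ring $\bar{H}(B,B)=\bigwedge\Lambda_{B}^{*}$ acts on $\bar{H}(A,B)$ and $\bar{H}(B,C)$ through the $H_{1}$-action.
\item[(F3)] Let $\tr\colon\bar{H}(B,B)\to\F$ be the coefficient of the bottom class. Then $\tr(xy)$ is a perfect pairing of $\bar{H}(B,C)$ with $\bar{H}(C,B)$, which reverses relative degrees.
\end{itemize}
The last fact says that $CF(C,B)$ is dual to $CF(B,C)$, and that triangle counts are cyclically symmetric.

For an unlink, $H(A,B)$ is graded and bounded above, by Lemma \ref{lem:alg}(a). Consider the long exact sequence of multiplication by $\theta$. It shows that $H(A,B)$ vanishes above the degree of $\bar{\Theta}_{AB}$, and that in this degree it is nonzero and injects into $\bar{H}(A,B)$. So there is a unique homogeneous class
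\[
\Theta_{AB}\in H(A,B)
\]
reducing to $\bar{\Theta}_{AB}$ mod $\theta$. We call it the \emph{top class}, and often omit its subscripts.

\section{Products of top classes}

For an unlink $(B,C)$, let $E_{BC}$ be the kernel of $\Lambda_{B}^{*}\to(\Lambda_{B}\cap\Lambda_{C})^{*}$. It has dimension $d(B,C)$. Let $\omega_{BC}\in\bigwedge\Lambda_{B}^{*}$ be the product of a basis of $E_{BC}$.

\begin{lem}\label{lem:omega}
$\bar{\Theta}_{BC}\bar{\Theta}_{CB}=\omega_{BC}$.
\end{lem}

\begin{proof}
Let $x\in\bigwedge\Lambda_{B}^{*}$. By (F3), $\tr(x\bar{\Theta}_{BC}\bar{\Theta}_{CB})$ is the coefficient of the bottom class in $x\bar{\Theta}_{BC}$. By (F1) and (F2), this is the coefficient of the volume element in the image of $x$ in $\bigwedge(\Lambda_{B}^{*}/E_{BC})$. That coefficient is $\tr(x\omega_{BC})$. The pairing is perfect, so the lemma follows.
\end{proof}

\begin{prop}\label{prop:product}
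Let $(A,B,C)$ be an ordered triple whose three pairs are unlinks. If $d(A,B)+d(B,C)=d(A,C)$, then $\Theta_{AB}\Theta_{BC}=\Theta_{AC}$.
\end{prop}

\begin{proof}
The subspaces $\Lambda_{A}\cap\Lambda_{B}$ and $\Lambda_{B}\cap\Lambda_{C}$ have codimensions $d(A,B)$ and $d(B,C)$ in $\Lambda_{B}$. Their intersection lies in $\Lambda_{A}\cap\Lambda_{C}$, which has dimension $n-d(A,B)-d(B,C)$. So they span $\Lambda_{B}$. This holds over every field, because the three covers have free homology, and hence it holds over $\Z$. Therefore the product is homogeneous, by Lemma \ref{lem:alg}(c), and $E_{BC}$ injects into $(\Lambda_{A}\cap\Lambda_{B})^{*}$.

Let $m\colon\bar{H}(A,B)\to\bar{H}(A,C)$ be multiplication by $\bar{\Theta}_{BC}$. Following it by $\bar{\Theta}_{CB}$ gives the action of $\omega_{BC}$. By (F1), this action does not kill $\bar{\Theta}_{AB}$, and its rank is
\[
2^{\,n-d(A,B)-d(B,C)}=\dim\bar{H}(A,C).
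\]
So $m$ is homogeneous, surjective, and nonzero on the top class. It must take $\bar{\Theta}_{AB}$ to $\bar{\Theta}_{AC}$. Thus $\Theta_{AB}\Theta_{BC}$ is a homogeneous lift of $\bar{\Theta}_{AC}$.
\end{proof}

\begin{cor}
The module $H(A,B)$ depends only on the two tangles, up to canonical isomorphism. The products make trivial tangles into a category with identities $\Theta$.
\end{cor}

\begin{proof}
Suppose that $(A,B,B')$ is ordered and that $B,B'$ represent the same tangle. Multiplication by $\Theta_{BB'}$ matches $\mathrm{Spin}^{c}$ structures, so it is an isomorphism by (F2) and Lemma \ref{lem:alg}. The same holds for a change of $A$, using (b) for the opposite action of $\theta$.

Given finitely many pairs, choose a representative $A_{*}$ that can be put first and a representative $B_{*}$ that can be put last. The maps $x\mapsto\Theta x\Theta$ into $H(A_{*},B_{*})$ commute with the above isomorphisms, by associativity and Proposition \ref{prop:product}. So any two pairs are connected, and every loop acts trivially.

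To compare the products for two triples, choose $B_{*}$ later than both middle systems, and then $A_{*}$ first and $C_{*}$ last. Associativity identifies each product with the one for $(A_{*},B_{*},C_{*})$.
\end{proof}

\subsection*{Adding a split arc}
Let $R\subset D-Q$ be an arc with one end on $\partial D$, and let $a$ be a subarc of $R$ in the interior of $D$. Add the ends of $a$ to $Q$, with positive real axes pointing into $a$. Write $T\cup a$ for a tangle $T$ together with a small cup under $a$.

Choose representatives which miss $R$, and add to them $C^{1}$-small perturbations $a_{0},a_{1},\dots$ of $a$, in order. The new curves lie in an annulus, which is separated from the old curves by the region containing $z$. So for product almost complex structures all moduli spaces are products, as in \cite[Proposition 6.1]{OSz2}. This gives an identification
\[
CF(A\cup a_{0},B\cup a_{1})=CF(A,B)\otimes V,
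\]
compatible with triangle products, where $V$ is a Morse complex of a circle.

Let $v\in V$ be the sum of the generators of upper degree, and let $t\colon V\to\F$ be the sum of the coefficients of those of lower degree. Both are $\tau$-invariant. For three circles we have $v\cdot v=v$ and $t(v\cdot y)=t(y)=t(y\cdot v)$. These identities hold on homology by (F2), and hence on chains, since $V$ occupies only two degrees.

Put $\iota_{a}=\mathrm{id}\otimes v$ and $\pi_{a}=\mathrm{id}\otimes t$. Then $\iota_{a}$ takes top classes to top classes, and
\begin{equation}\label{eq:split}
\iota_{a}(xy)=\iota_{a}(x)\iota_{a}(y),\qquad\pi_{a}(\iota_{a}(x)y)=x\,\pi_{a}(y),\qquad\pi_{a}(y\,\iota_{a}(x))=\pi_{a}(y)\,x.
\end{equation}
In particular both maps commute with changes of representatives. They define
\[
\iota_{a}\colon H(T,T')\to H(T\cup a,T'\cup a),\qquad\pi_{a}\colon H(T\cup a,T'\cup a)\to H(T,T').
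\]
For disjoint arcs $R$ these maps commute with each other. We write $\iota_{\ba}$ and $\pi_{\ba}$ for the composites over a set $\ba$ of such arcs.

\section{The equivariant contact class of a braid}\label{sec:contact}

Let $\ba$ consist of $n$ radial segments $[e^{i\phi},2e^{i\phi}]$, and let $Q$ consist of their ends and $0$. The positive real axes at the ends point into the segments. The circle $|w|=3/2$ divides $\partial X$ into an inner disk and an outer disk, and $z$ lies in the outer one.

Regard $X$ as a thickened page running from the inner disk to the outer disk, so that $\ba$ is the trivial braid on $n+1$ strands. Any braid $\beta$ is then a trivial tangle, with closure $\bar{\ba}\cup\beta$. It is represented by the image of $\ba$ under a diffeomorphism of the inner disk.

Choose representatives $A$ of $\ba$ and $B$ of $\beta$ of this kind, perturbed so that outside the circle they are straight segments. At each outer point $2e^{i\phi}$, let $A$ have argument slightly above $0$ and $B$ have argument slightly below $2\pi$. Their lifts form the diagram of \cite[Section 3.1]{HKM} for the branched cover of the open book, whose contact structure is the branched cover $\xi_{L}$ of \cite{Pla}. The set $\bx$ of outer points is the Honda--Kazez--Mati\'c generator.

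\begin{prop}\label{prop:c}
The element $\bx$ is a cycle in $CF(A,B)[\theta]$, and its class $c(\beta)\in H(\ba,\beta)$ does not depend on $A$ and $B$. It has the following properties.
\begin{enumerate}
\item[(a)] If $\beta_{+}$ is obtained from $\beta$ by inserting a positive half twist, then $c(\beta_{+})\,\Theta=c(\beta)$.
\item[(b)] If $\beta\cup a$ is obtained by adding a trivial strand next to the boundary, then $\pi_{a}\,c(\beta\cup a)=c(\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(A,B,B')$ be ordered, with $B$ and $B'$ as above representing braids $\beta$ and $\beta'$. Consider a nonnegative triangular domain missing $z$, with inputs $\bx,\mathbf{y}$ and output $\mathbf{w}$. At the lift of an outer point $q$, the curves $B,B',A$ lie in a thin wedge, in this counterclockwise order. The two large sectors contain $z$.

Let $m$ be the total multiplicity of the two sectors between $B$ and $B'$, and $m'$ that of the two between $B'$ and $A$. The corner conditions along $B$ and $A$ read
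\[
m=|\mathbf{y}\cap\{q\}|-1,\qquad m'=|\mathbf{w}\cap\{q\}|-1.
\]
Hence $m=m'=0$ at every $q$, and $\mathbf{y}=\mathbf{w}=\bx$. The boundary of the domain is then a sum of whole curves, each with coefficient zero, so the triangle is constant. The same computation shows that no nonconstant strip starts at $\bx$. Since $\tau\bx=\bx$, it is a cycle. We also get
\[
\bx\cdot y=\epsilon(y)\,\bx,
\]
where $\epsilon(y)\in\F[\theta]$ is the coefficient of $\bx$ in $y\in CF(B,B')[\theta]$.

Suppose that $\beta$ equals $\beta'$, or is obtained from it by inserting a positive half twist. Then $(B,B')$ is an unlink, and we claim that $\epsilon(\Theta)=1$. As $\Theta$ is homogeneous, it is enough to compute the constant term. This is the pairing of $\bar{\Theta}$ with the class of $\bx$ in the dual complex $CF(B',B)$.

The latter is the contact class of an open book whose monodromy is trivial, or a positive Dehn twist along a nonseparating curve. By \cite[Lemma 3.3 and Proposition 3.4]{HKM} we may compute it in any arc basis. Choose a basis meeting the twisting curve, if there is one, in a single point. Then the diagram has no differential and $\bx$ is its bottom generator. This proves the claim.

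The claim gives (a) and independence of $B$. The same computation for a triple $(A',A,B)$ gives independence of $A$. Finally, (b) holds because the new outer point has lower degree in $V$.
\end{proof}

\section{Naturality and functoriality of $\HFz$}

\subsection*{Legs}
A \emph{long link} is a tangle $L\subset X$ whose ends are $0\in D$ and $z$, and which is vertical near them. A \emph{leg} of $L$ is a framed embedded arc $\ell$ from a point $\frac{3}{2}e^{i\phi}\in D$ to an interior point of $L$, otherwise disjoint from $L\cup\partial X$. Its framing is radial at the start and tangent to $L$ at the end. Put $a_{\ell}=[e^{i\phi},2e^{i\phi}]$. Coordinates at the ends of $a_{\ell}$, with positive axes pointing into it, are part of the data.

A \emph{system} $\Gamma$ is a finite set of disjoint legs. Thicken each leg along its framing to a thin band, which widens to $a_{\ell}$ at $D$. Let $L^{\Gamma}$ be the tangle obtained from $L$ by replacing the end of each band by its two sides. In other words, we pull $L$ along the legs until it passes through $D$. Capping off the ends of $a_{\ell}$ undoes this operation for the leg $\ell$.

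Call $\Gamma$ \emph{full} if $L^{\Gamma}$ is trivial. With $\ba_{\Gamma}=\{a_{\ell}:\ell\in\Gamma\}$, the link $\bar{\ba}_{\Gamma}\cup L^{\Gamma}$ is then a bridge presentation of the closure of $L$. We put
\[
H(L,\Gamma)=H(\ba_{\Gamma},L^{\Gamma}).
\]

\begin{lem}\label{lem:legs}
Let $U_{1},\dots,U_{r}$ be disjoint balls inside $X$, each identified with a box whose top contains all the ends of $L\cap U_{i}$. Any system missing these balls extends to a system $\Gamma$ missing them, such that $L^{\Gamma}$ is a braid placed above a row consisting of cups, a strand ending at $z$, and the boxes. The new legs can be chosen to miss any given finite set of legs.

In particular, every system extends to a full one.
\end{lem}

\begin{proof}
The complement of a neighborhood of the given legs is again a ball. After an isotopy of this ball, the boxes and all the local minima outside them lie in a row at the bottom. Run a leg upwards from each local maximum outside the boxes, ending at an unused angle. Pulling along these legs removes the maxima. Generic arcs in a 3-manifold are disjoint, which gives the last requirement.
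\end{proof}

We say that such a $\Gamma$ is \emph{in normal form} for the balls.

\begin{defn}
Let $\Gamma$ be full for $L$ and $\Delta$ be full for $L'$. Write $(L,\Gamma)\le(L',\Delta)$ if $\Gamma\subset\Delta$ and $\overline{L^{\Gamma}}\cup L'^{\Gamma}$ is an unlink. The \emph{defect} $\delta$ is $|\Gamma|+1$ minus the number of components of this unlink.

Put $\ba=\ba_{\Delta-\Gamma}$. Capping $L'^{\Delta}$ along $\ba$ gives $L'^{\Gamma}$. So the pair $(L^{\Gamma}\cup\ba,L'^{\Delta})$ presents the same unlink, and has $d=|\ba|+\delta$. Using the top classes of this pair and of its reverse, define
\begin{align*}
\Phi&\colon H(L,\Gamma)\to H(L',\Delta),&\Phi(x)&=\iota_{\ba}(x)\,\Theta,\\
\Psi&\colon H(L',\Delta)\to H(L,\Gamma),&\Psi(y)&=\pi_{\ba}(y\,\Theta).
\end{align*}
\end{defn}

Note that the condition and the defect do not involve $\Delta-\Gamma$. If $L'=L$, the condition always holds, with defect zero.

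\begin{lem}\label{lem:comp}
Suppose that $(L,\Gamma)\le(L',\Gamma')\le(L'',\Gamma'')$ and $(L,\Gamma)\le(L'',\Gamma'')$, and that the third defect is the sum of the first two. Then the third map $\Phi$ is the composite of the first two, and likewise for $\Psi$.
\end{lem}

\begin{proof}
Put $\ba=\ba_{\Gamma'-\Gamma}$ and $\ba'=\ba_{\Gamma''-\Gamma'}$. For the tangles
\[
L^{\Gamma}\cup\ba\cup\ba',\qquad L'^{\Gamma'}\cup\ba',\qquad L''^{\Gamma''},
\]
the numbers $d$ add. Apply Proposition \ref{prop:product} to this triple and to its reverse, and use \eqref{eq:split}.
\end{proof}

\begin{lem}\label{lem:stab}
If $L'=L$, then $\Phi$ and $\Psi$ are inverse isomorphisms.
\end{lem}

\begin{proof}
Put $T=L^{\Gamma}$, $B=T\cup\ba$ and $C=L^{\Delta}$. By \eqref{eq:split}, $\Psi\Phi$ is right multiplication by
\[
u=\pi_{\ba}(\Theta_{BC}\Theta_{CB})\in H(T,T).
\]
This element is homogeneous by Lemma \ref{lem:alg}(c), and reduces to $\pi_{\ba}(\omega_{BC})$ by Lemma \ref{lem:omega}.

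Write $\Lambda_{B}=\Lambda_{T}\oplus\Lambda_{\ba}$. The handlebody covering $T$ is obtained from the one covering $C$ by attaching 2-handles along the lifts of $\ba$. So $\Lambda_{T}\subset\Lambda_{C}+\Lambda_{\ba}$, and $\Lambda_{B}\cap\Lambda_{C}$ projects onto $\Lambda_{T}$. The ranks agree, so this projection is an isomorphism. Dually, $E_{BC}$ is a complement to $\Lambda_{T}^{*}$ in $\Lambda_{T}^{*}\oplus\Lambda_{\ba}^{*}$. Now $\pi_{\ba}$ takes the coefficient of the volume element of $\Lambda_{\ba}^{*}$, so $\pi_{\ba}(\omega_{BC})=1$. Therefore $u$ is the top class, and $\Psi\Phi=\mathrm{id}$.

The same identity holds for the maps on $\bar{H}$. The two groups $\bar{H}$ have equal dimension, since they are Floer groups of the same manifold. So $\Psi$ is a quasi-isomorphism mod $\theta$, and it is injective by Lemma \ref{lem:alg}(b).
\end{proof}

\begin{prop}
The isomorphisms $\Phi$ canonically identify all the modules $H(L,\Gamma)$ with a single module $H(L)$.
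\end{prop}

\begin{proof}
Given finitely many full systems, choose a full system $\Gamma_{*}$ disjoint from each of them. For each given $\Gamma$, choose a full $\Delta\supset\Gamma\cup\Gamma_{*}$. Let $\varphi_{\Gamma}$ be the composite of the isomorphisms
\[
H(L,\Gamma)\to H(L,\Delta)\to H(L,\Gamma_{*}).
\]
By Lemma \ref{lem:comp}, it does not change when $\Delta$ is enlarged.

Given two choices $\Delta_{1},\Delta_{2}$, choose a third, $\Delta_{3}$, whose additional legs miss both. Each $\Delta_{i}\cup\Delta_{3}$ extends to a full system, so $\varphi_{\Gamma}$ is independent of $\Delta$. It follows that $\varphi_{\Gamma'}\Phi=\varphi_{\Gamma}$ whenever $\Gamma\subset\Gamma'$. Thus any two systems are connected by the maps $\Phi^{\pm1}$, and every loop of these maps is the identity.
\end{proof}

\subsection*{Diffeomorphisms}
Call a diffeomorphism of $X$ \emph{allowed} if it preserves $D$ and $z$, and if on $D$ it is the identity near $0$ and has the form $re^{i\phi}\mapsto re^{ig(\phi)}$ for $r\ge1$. It carries legs to legs, so it induces an isomorphism of the modules $H(L)$, functorially.

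\begin{lem}\label{lem:diff}
The following diffeomorphisms act trivially on $H(L)$:
\begin{enumerate}
\item[(a)] those isotopic to the identity rel $\partial X$ through diffeomorphisms preserving $L$;
\item[(b)] the members of a flow of allowed diffeomorphisms preserving $L$;
\item[(c)] the full twist about the vertical axis in a collar of $\partial X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By a partition of unity, the diffeomorphism is a product of diffeomorphisms preserving $L$, each supported in a ball which meets $L$ in at most a trivial arc. Lemma \ref{lem:legs} gives a full system $\Gamma$ missing such a ball. The factor then fixes $\Gamma$ and $D$, so it is the identity on $H(L,\Gamma)$.

(b) The group $\mathbb{R}$ is divisible, so it acts trivially on the finite set $H(L)/\theta^{k}H(L)$. Now use Lemma \ref{lem:alg}(a).

(c) Take a full system, and add a leg $\ell$ which runs just below $D$ to the strand ending at $0$. Frame it so that the new tangle contains a small cup under $b=[0,e^{i\phi}]$, where $\phi$ is the angle of $\ell$. The resulting system $\Gamma$ is still full.

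The twist rotates each point by $2\pi\chi$, for a rotation-invariant function $\chi$ supported in the collar and equal to $1$ on $\partial X$. Write $\chi=\chi_{1}+\chi_{2}$, where $\chi_{1}$ vanishes near $0\in D$ and $\chi_{2}$ is supported near $0$, away from the legs. Rotation by $t\chi_{1}$ is a flow as in (b). It remains to consider the rotation $h$ by $2\pi\chi_{2}$. It fixes $\Gamma$, and acts on $D$ by a Dehn twist around $0$.

Represent $L^{\Gamma}$ by $B_{1}\cup b$, where $B_{1}$ misses a ray from $0$ to $\partial D$ at an unused angle. Represent $\ba_{\Gamma}$ by $A=A_{1}\cup a_{\ell}$. Every generator contains the point $q=e^{i\phi}$. The boundary of a neighborhood of the lift of $b$ lies in regions containing $z$. So, just as for a split arc,
\[
CF(A,B_{1}\cup b)=CF(A_{1},B_{1})\otimes\langle q\rangle.
\]
The same holds for $h(b)$, and in these terms $h$ acts as the identity.

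The canonical identification also acts as the identity. Indeed, both systems map to a common $B_{1}'\cup b'$, with $b'$ near $b$, by triangle maps which split in the same way. On the first factor both maps are multiplication by $\Theta_{B_{1}B_{1}'}$. On the second factor each is a homogeneous isomorphism, so it takes $q$ to $q$.
\end{proof}

\begin{thm}\label{thm:nat}
Part (1) of the main theorem holds.
\end{thm}

\begin{proof}
A \emph{chart} for $(L,p)$ identifies a ball around $p$ with a standard pair of a ball and a diameter, respecting orientations. Its exterior is a ball with boundary $\partial X$, containing a long link which we orient towards $z$. So a chart gives a module $H(L)$, isomorphic to $\HFz(\Sigma(L),p)$.

A path of charts is induced by an isotopy of $(S^{3},L,p)$, and so gives an isomorphism of these modules. By Lemma \ref{lem:diff}(a), it depends only on the homotopy class of the path. The space of charts is homotopy equivalent to $SO(2)$, and the generating loop gives the twist of Lemma \ref{lem:diff}(c). So the modules for all charts are canonically identified.

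Diffeomorphisms carry charts to charts, so they act functorially. An isotopy of diffeomorphisms gives a path of charts, so isotopic diffeomorphisms induce the same map.
\end{proof}

By isotopy extension, a path of based links now induces an isomorphism, which depends only on its homotopy class. We write $H(L)$ for the module of a based link as well.

\subsection*{Cobordisms}
Let $L'$ be obtained from $L$ by a birth along a disk $b$, or by a saddle along a band $b$, away from the basepoint. Call $(\Gamma,\Delta)$ \emph{adapted} if $\Gamma$ misses $b$ and $(L,\Gamma)\le(L',\Delta)$, with defect $-1$ for a birth and $+1$ for a saddle.

Any $\Gamma$ in normal form for a neighborhood of $b$ is adapted, with any $\Delta\supset\Gamma$ full for $L'$. For a saddle, choose the box so that the move replaces two adjacent cups by two nested cups. The braids then cancel in $\overline{L^{\Gamma}}\cup L'^{\Gamma}$, leaving a planar unlink with the required number of components.

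The resulting maps $\Phi\colon H(L)\to H(L')$ and $\Psi\colon H(L')\to H(L)$ do not depend on the adapted pair. If $\Gamma\subset\Gamma'$ and $\Delta\subset\Delta'$, this is Lemma \ref{lem:comp}. Given two arbitrary adapted pairs, perturb one of them to get a third which is disjoint from both. By Lemma \ref{lem:legs}, two disjoint adapted pairs are contained in a common one.

We assign $\Phi$ to a birth or a saddle, and assign to a death the map $\Psi$ of the reverse birth. For a saddle we can take $\Delta=\Gamma$. Its map is then multiplication by $\Theta$, and equals the map $\Psi$ of the reverse saddle. For a birth we can take $\Delta=\Gamma\cup\{\ell\}$, where $\ell$ meets $b$ only at its end on $\partial b$. Then $L'^{\Delta}=L^{\Gamma}\cup a_{\ell}$, so $\Phi=\iota_{a_{\ell}}$ and $\Psi=\pi_{a_{\ell}}$. All these maps commute with diffeomorphisms.

\begin{lem}\label{lem:rel}
\begin{enumerate}
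\item[(a)] The maps of two moves in disjoint balls commute.
\item[(b)] Let $U$ be a ball meeting $L$ in a trivial arc. Suppose that $L'$ is obtained from $L$ by an isotopy in $U$, and also by a birth and a saddle in $U$. Then the two induced maps agree, and so do the two reverse maps.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that neither move is a death, and choose $\Gamma$ in normal form for both balls. The defects add in either order. By Lemma \ref{lem:comp}, both composites equal the map $\Phi$ from the first link to the last. If neither move is a birth, use $\Psi$ in the same way. A birth and a death give maps $\iota_{a}$ and $\pi_{a'}$, which commute.

(b) Choose a full $\Gamma$ missing $U$. The isotopy induces the identity of $H(L,\Gamma)=H(L',\Gamma)$. The defects of the birth, the saddle and their composite are $-1$, $+1$ and $0$. By Lemma \ref{lem:comp}, the composite is a map $\Phi\colon H(L',\Gamma)\to H(L',\Delta)$, which is the identity of $H(L')$. The same holds for $\Psi$, by Lemma \ref{lem:stab}.
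\end{proof}

The following folklore fact lets us straighten the base arc.

\begin{lem}\label{lem:arcs}
The space $\mathcal{A}$ of embedded arcs in $S^{3}\times I$ from $(p_{1},0)$ to $(p_{2},1)$ is connected and simply connected.
\end{lem}

\begin{proof}
Consider pairs consisting of an oriented embedding $e$ of a 4-ball in the interior of $D^{4}$, and an arc in its exterior from $e(p_{1})$ to $p_{2}\in\partial D^{4}$. Shrink the ball and draw it back along the arc. This shows that the space of pairs is homotopy equivalent to $SO(3)$, the space of oriented frames of $\partial D^{4}$ at $p_{2}$. Forgetting the arc is a fibration with fiber $\mathcal{A}$, over a space equivalent to $SO(4)$. Hence $\pi_{i}(\mathcal{A})=\pi_{i+1}(SO(4)/SO(3))=\pi_{i+1}(S^{3})$.
\end{proof}

\begin{thm}\label{thm:fun}
Part (2) of the main theorem holds.
\end{thm}

\begin{proof}
First suppose that $s$ is monotone, that is, transverse to the levels. Generically, the height function on $S$ is Morse with distinct critical values. Read from top to bottom, $S$ is then a sequence of based isotopies, births, saddles and deaths. Let $\hat{f}_{(S,s)}$ be the composite of their maps.

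To obtain this sequence we make $S$ standard near each critical level. Different ways of doing so, for $S$ or for nearby cobordisms, differ by level-preserving ambient isotopies. By naturality, $\hat{f}$ is therefore well defined and locally constant.

In a generic one-parameter family, the height function degenerates in only two ways \cite{Cerf}. Two critical values may cross, and then two moves in disjoint balls change their order. A cancelling pair of critical points may appear, inside a ball which meets the neighboring levels in a trivial arc. By Lemma \ref{lem:rel}, neither changes $\hat{f}$. So $\hat{f}$ is invariant under isotopies which keep $s$ monotone.

In general, make $s$ monotone by an ambient isotopy. Consider an isotopy between two cobordisms with monotone arcs. The monotone arcs form a connected space. So by Lemma \ref{lem:arcs} the path of arcs can be deformed, rel its ends, to a path of monotone arcs. By isotopy extension, the two cobordisms are isotopic through cobordisms with monotone arcs. Thus $\hat{f}_{(S,s)}$ is well defined and invariant. It respects composition by construction.
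\end{proof}

\section{Invariance and functoriality of $\cz$}

Let $(L,p)$ be a based closed braid, and let $P$ be the page through $p$. A \emph{star} is a set of arcs in $P$ from $p$ to the other points of $L\cap P$, one to each, meeting only at $p$ and with distinct directions there. Choose a small chart at $p$ whose boundary meets $P$ in the circle $|w|=3/2$.

The arcs of a star, framed by the normal to $P$, form a system of legs $\Gamma$. The tangle $L^{\Gamma}$ is the braid $\beta$ obtained by cutting $L$ along $P$. So Proposition \ref{prop:c} gives a class $c(\beta)\in H(L)$.

This class is preserved when the braid, basepoint, star and chart vary continuously. To see this, use an ambient isotopy to keep the based link and the chart fixed. Over a short time, the legs are then moved by a flow which rotates a neighborhood of each $a_{\ell}$, followed by an isotopy rel $\partial X$. These carry $\bx$ to $\bx$, and act trivially on $H(L)$ by Lemma \ref{lem:diff}.

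\begin{lem}\label{lem:braid}
The class $c(\beta)\in H(L)$ does not depend on the star; call it $c(L)$. It has the following properties.
\begin{enumerate}
\item[(a)] If $L_{+}$ is obtained from $L$ by inserting a positive half twist, the saddle map takes $c(L_{+})$ to $c(L)$.
\item[(b)] If $O$ is a small meridian of the axis, the death of $O$ takes $c(L\sqcup O)$ to $c(L)$.
\item[(c)] The isomorphism induced by a positive Markov move preserves $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the half twist is inserted away from $P$, and use the same star for $L$ and $L_{+}$. The closure of $\beta_{+}^{-1}\beta$ is an unlink with $|\Gamma|$ components, so $(\Gamma,\Gamma)$ is adapted. Hence (a) holds for this star, by Proposition \ref{prop:c}(a).

Now let $\gamma\subset P$ be an arc joining two points of $L\cap P$ other than $p$, and missing the rest of $L$. Insert a positive half twist along a copy of $\gamma$ just before $P$, and slide it across $P$. This is an isotopy of saddle cobordisms with fixed end $L$. On the other end it is a braid isotopy, which changes the star by the half twist along $\gamma$, or its inverse. Apply (a) before and after the slide. By Theorem \ref{thm:fun}, the two stars give the same class in $H(L)$.

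These half twists act transitively on isotopy classes of stars. Indeed, the braid group of the annulus $P-p$ acts transitively on them. It is generated by half twists, which generate a normal subgroup, together with a rotation permuting the punctures cyclically \cite{KP}. This rotation preserves a symmetric star. So $c(L)$ is well defined, and (a) holds.

For (b), add one arc to a star of $L$, ending on $O$. The new braid is $\beta\cup a$ and the map is $\pi_{a}$, so Proposition \ref{prop:c}(b) applies.

For (c), note that the stabilized braid is obtained by the birth of $O$ and the insertion of a positive half twist, both inside the ball of the Markov move. So (c) follows from (a), (b) and Lemma \ref{lem:rel}(b).
\end{proof}

\begin{thm}\label{thm:transverse}
Part (3) of the main theorem holds.
\end{thm}

\begin{proof}
Choose a transverse isotopy from $(L,p)$ to a based closed braid $L'$, by Theorem \ref{thm:Ben}. Let $\cz(\xi_{L})$ be the element corresponding to $c(L')$.

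We must show that any transverse isotopy between based closed braids preserves $c$. Deform it as in Theorem \ref{thm:OS}, carrying the basepoint along and keeping it away from the Markov moves. This does not change the induced map. Each step preserves $c$, by continuity or by Lemma \ref{lem:braid}(c). So $\cz(\xi_{L})$ is well defined, and it is preserved by every transverse isotopy.
\end{proof}

\begin{thm}
Part (4) of the main theorem holds.
\end{thm}

\begin{proof}
Changing $s$ by a loop in $\partial S$ composes $\hat{f}$ with the map that moves a basepoint around its component. This map preserves $\cz$ by Theorem \ref{thm:transverse}. So by Theorem \ref{thm:fun} it suffices to treat the pieces in Definition \ref{def:constr}. Traces of transverse isotopies are covered by Theorem \ref{thm:transverse}, and we may change the other pieces by transverse isotopies.

For a birth, first braid the link. Then move the new small unknot, in the complement of the link, until it is a meridian of the axis. Lemma \ref{lem:braid}(b) applies.

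For a saddle, shorten the Legendrian arc by a contact isotopy. Then move it to a radial segment in a page, with the two adjacent strands braided. Generically, the radial segments in Theorem \ref{thm:Ben} miss this segment. So we can braid the link without moving the arc. The saddle now inserts a positive half twist, and Lemma \ref{lem:braid}(a) applies.
\end{proof}

\section{Conclusion}

The proof gives naturality and functoriality for all based links, where the proof in \cite{Kang} treats knots. The comparison of two bridge presentations used the involution only through the top classes $\Theta$. This suggests the following question, which we do not pursue here.

\subsection*{Question.}
Can the same argument, with tunnels in place of legs, prove the naturality of all versions of Heegaard Floer homology without the two-parameter analysis of \cite{JTZ}?

\end{document}
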